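\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ME}{M^{\mathrm{E}}}
\newcommand{\MI}{M^{\mathrm{I}}}
\newcommand{\MR}{M^{\mathrm{R}}}
\newcommand{\mue}{\mu^{\mathrm{e}}}
\newcommand{\mui}{\mu^{\mathrm{i}}}
\newcommand{\mur}{\mu^{\mathrm{r}}}
\newcommand{\UCQ}{\mathrm{UCQ}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Trading Quality for Clickbait: Short Proofs for Creator Competition under Engagement-Based Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

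\begin{abstract}
A platform that ranks by engagement rewards both quality and clickbait. Immorlica, Jagadeesan and Lucier showed that the two are positively correlated at equilibrium, and that ranking by engagement can lower quality, user welfare, and even engagement itself. We give short, self-contained proofs of their four headline theorems. The main simplification concerns the theorem on engagement, whose original proof solves for an equilibrium with $N$ user types and then takes two limits. We replace this by a one-step dominance argument and the inequality $ab+bd+da\le(a+b+d)^2/3$. The new proof covers \emph{every} equilibrium, symmetric or not, for all $N\ge20$. We also correct the statements of two of the four theorems, which fail as printed in boundary cases.
\end{abstract}

\section{Introduction}

A creator who wants to be recommended can improve her content or dress it up with gaming tricks such as clickbait. An engagement metric rewards both, but users will put up with only so much gaming. Immorlica, Jagadeesan and Lucier \cite{IJL}, henceforth IJL, model this tension as a game among creators. They evaluate the platform by solving for mixed equilibria and computing with the resulting distributions, which takes a good deal of work when users differ. We ask:
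\begin{quote}
\emph{How much of the effect of engagement-based optimization can be seen without solving the game?}
\end{quote}

IJL highlight four theorems (their Theorems 3, 4, 7 and 9), and we prove all four. Three of them follow from examining a single move, in which a creator gives up some quality and adds some gaming.

We start with the positive correlation between quality and gaming (Section~\ref{sec:correlation}; IJL Theorem 3). A small move of this kind is profitable unless quality is zero or some user is exactly indifferent, and this confines every equilibrium to monotone curves. We then turn to performance (Section~\ref{sec:performance}).
\begin{itemize}[leftmargin=*]
\item \textbf{Content quality} (IJL Theorem 4). Consumed quality falls as gaming becomes more expensive. We index content by its cost. The distribution of cost does not depend on the price of gaming, so the comparison is pointwise.
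\item \textbf{User engagement} (IJL Theorem 7). Ranking by engagement can produce less engagement than ranking by quality. IJL's proof uses a five-case verification of an $N$-type equilibrium, its distribution function, estimates of harmonic sums, two passages to the limit, and a logarithmic inequality. Ours uses none of these. One move shows that quality above $1/N$ is strictly dominated, and \emph{any} two pieces of content of quality at most $1/N$ generate too little engagement.
\item \textbf{User welfare} (IJL Theorem 9). Ranking by engagement can leave users worse off than random recommendations. We deduce this from the small move, again for every equilibrium.
\end{itemize}

IJL Theorems 3 and 4 are false as printed in boundary cases. The first overlooks one pair of points with no gaming, and the second overlooks parameters at which quality is already zero. We prove both statements in all other cases and show that the exceptions occur. No result of \cite{IJL} is used in our proofs.

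\subsection{Related Work}

Our arguments draw on work about \emph{creator competition} and \emph{all-pay contests}.

\paragraph{Creator competition.} Games among content creators are studied in \cite{BT,JGS,Hron}, and recent work designs rank-based rewards for creators who choose only quality \cite{GHS}. The closest work is \cite{IJL}, which contains the only earlier proofs of these theorems that we know. The model, instances and equilibria below are theirs. So is the small move of Lemma~\ref{lem:small}, which they apply to an auxiliary cost-minimization program. We apply it directly, so that the existence and uniqueness of minimizers never come up. IJL also observe that their $N$-type equilibrium has quality at most $1/N$. What is new here is that dominance alone forces this bound, and that the bound alone gives the engagement theorem.

\paragraph{All-pay contests.} The budget distribution in Section~\ref{sec:performance} is the standard symmetric equilibrium of the complete-information all-pay auction \cite{BKV}. Describing a contestant's choice by a single score and its cost is also standard \cite{CG,Siegel}.

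\section{Model}

We use the model of \cite{IJL} and list only the assumptions that we need.

\subsection{Costs, Utility, and Engagement}

A piece of content is a point $w=(x,y)\in\mathbb{R}^2_{\ge0}$, with \emph{quality} $x$ and \emph{gaming} $y$. Users have types in a finite set $\T$. The cost $c(w)$, the engagement $\ME(w)\ge0$, and the utility $u(w,t)$ of each type $t$ are continuously differentiable in $w$. They satisfy the following conditions, where subscripts denote partial derivatives.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $c(0,0)=0$, $c_x>0$ and $c_y\ge0$. Gaming is called \emph{costly} if $c_y>0$ everywhere.
\item $u$ is strictly decreasing in $y$, strictly increasing in $x$, and tends to $\infty$ with $x$.
\item $\ME_x,\ME_y>0$ and $c_y/c_x<\ME_y/\ME_x$.
\end{enumerate}
Type $t$ \emph{accepts} $w$ if $u(w,t)\ge0$. A creator \emph{opts out} by choosing the origin.

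\subsection{Timing and Payoffs}

Each of $P\ge2$ creators chooses content, and then a user of uniformly random type arrives. Among the pieces that this user accepts, the one with the largest metric $M$ wins and is consumed, with ties broken uniformly. A creator's payoff is her probability of winning minus her cost.\footnote{Rejected content earns nothing, as in IJL's discussion of their model and in their equilibrium computations. Read literally, their selection rule would reward a random creator when all content is rejected. The proofs of Theorem~\ref{thm:correlation} and of the bound \eqref{eq:bound} are valid under that reading too.} The metric is $\ME$ (\emph{engagement-based}), $\MI(w)=x$ (\emph{investment-based}), or $\MR\equiv1$ (\emph{random}). It is $\ME$ unless we say otherwise.

Content is \emph{dominated} if some other content pays strictly more against every choice of the rivals. In a mixed Nash equilibrium, each creator's content is almost surely a best response, and hence undominated. We will use the following fact repeatedly: if type $t$ accepts $w'$ and $M(w')\ge M(w)$, then $w'$ wins that type at least as often as $w$ does.

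\subsection{Running example}

\begin{example}\label{ex:linear}
In IJL's linear example, $\T\subseteq\mathbb{R}_{>0}$, $\alpha\in\mathbb{R}$, $\gamma\in[0,1)$, and
\[
u(w,t)=x-y/t+\alpha,\qquad \ME(w)=x+y,\qquad c(w)=x+\gamma y .
\]
We write $\beta=\max\{0,-\alpha\}$ for the least quality of any accepted content.
\end{example}

\section{Positive correlation at every equilibrium}\label{sec:correlation}

Let $f_t(y)=\min\{x\ge0: u((x,y),t)\ge0\}$ be the least quality at which type $t$ accepts gaming level $y$. By (A2), $f_t$ is well defined and nondecreasing.

\begin{theorem}[IJL Proposition 2 and Theorem 3]\label{thm:correlation}
Suppose that gaming is costly, and let $S$ be the union of the creators' supports in any mixed Nash equilibrium.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every point of $S$ other than the origin has the form $(f_t(y),y)$ for some $t\in\T$.
\item If $\T=\{t\}$ and $(x^1,y^1),(x^2,y^2)\in S$ satisfy $y^2\ge y^1$, then $x^2\ge x^1$, except possibly when $(x^1,y^1)=(f_t(0),0)$ and $(x^2,y^2)=(0,0)$.
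\end{enumerate}
\end{theorem}

The proof rests on one lemma, which does not need gaming to be costly.

\begin{lemma}\label{lem:small}
If $w=(x,y)$ is undominated, then $x=0$ or $u(w,t)=0$ for some $t\in\T$.
\end{lemma}
\begin{proof}
Suppose that $x>0$ and that no type is indifferent. Take $\lambda$ slightly above $\ME_x/\ME_y$, evaluated at $w$. By (A3), moving in the direction $(-1,\lambda)$ raises engagement and lowers cost. A small enough step keeps $x$ positive and changes no type's decision, so it strictly raises the payoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
By (A2), the curve $\{(f_t(y),y):y\ge0\}$ equals the closed set
\[
\Gamma_t=\{w: u(w,t)\ge0\text{ and }x\cdot u(w,t)=0\}.
\]
An undominated $w\ne(0,0)$ has positive cost, so some type accepts it, since otherwise opting out would dominate it. By Lemma~\ref{lem:small}, $w$ lies in some $\Gamma_t$. The closed set $\{(0,0)\}\cup\bigcup_t\Gamma_t$ therefore has probability one for each creator, so it contains $S$. This is (a).

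For (b), use the monotonicity of $f_t$ if both points lie on $\Gamma_t$. If the first point is the origin, there is nothing to prove. If only the second is the origin, then $y^1=0$, and this is the stated exception.
\end{proof}

IJL omit the exception, but it does occur. For $\alpha=-1/2$ and $\gamma>0$ in Example~\ref{ex:linear}, the support of their equilibrium $\mue$, described next, contains both $(1/2,0)$ and $(0,0)$. There is no exception when $y^2>y^1$ or when users accept the origin.

\section{Performance of engagement-based optimization}\label{sec:performance}

From now on we work, as IJL do, in Example~\ref{ex:linear}.\footnote{Their watch-time example is the case $\alpha=1$, with $1$ added to $\ME$ and each type's utility multiplied by a positive constant. The game is the same and the comparisons carry over. In Theorem~\ref{thm:engagement}, the baseline gains exactly $1$ and engagement-based optimization gains at most $1$.} We write $\UCQ$, $\RE$ and $\UW$ for the expected quality, engagement and user utility of the consumed content, counting $0$ when nothing is consumed.

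IJL compare three symmetric equilibria, which we describe as follows. A creator draws a \emph{budget} $Z\in[0,1]$ with $\Pr[Z\le z]=z^{1/(P-1)}$, and opts out if $Z<\beta$. Otherwise, under $\mui$ (for the metric $\MI$) she creates $(Z,0)$. Under $\mue$ (for $\ME$, when $\T=\{t\}$) she creates $(x_\gamma(Z),y_\gamma(Z))$, where
\begin{equation}\label{eq:budget}
y_\gamma(z)=\min\Big\{\frac z\gamma,\ \frac{t(z+\alpha)}{1+\gamma t}\Big\},\qquad
x_\gamma(z)=z-\gamma y_\gamma(z)=\max\Big\{0,\ \frac{z+\alpha}{1+\gamma t}-\alpha\Big\},
\end{equation}
with $z/0=\infty$. This is the most engaging accepted content of cost $z$. Under $\mur$ (for $\MR$) she mixes between the origin and $(\beta,0)$. Section~\ref{sec:equilibria} confirms that these are equilibria and describes $\mue$ for several types.

\subsection{Consumed quality}

Write $\UCQ^{\mathrm E}(\gamma)$ and $\UCQ^{\mathrm I}$ for the consumed quality at $\mue$ and $\mui$.

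\begin{theorem}[IJL Theorems 4 and 5]\label{thm:quality}
Let $\T=\{t\}$, $\alpha>-1$ and $P\ge2$. If $0\le\gamma<\gamma'<1$ and $\gamma t\alpha<1$, then $\UCQ^{\mathrm E}(\gamma')<\UCQ^{\mathrm E}(\gamma)$. If $\gamma t\alpha\ge1$, then $\UCQ^{\mathrm E}(\gamma)=0$. Moreover, $\UCQ^{\mathrm E}(\gamma)\le\UCQ^{\mathrm I}$, with equality exactly when $\gamma=0$.
\end{theorem}
\begin{proof}
A budget $z\ge\beta$ yields engagement $z+(1-\gamma)y_\gamma(z)$, which is strictly increasing in $z$. So the largest budget $Z^*$ wins, provided it is at least $\beta$, and
\[
\UCQ^{\mathrm E}(\gamma)=\E\big[x_\gamma(Z^*)\,\mathbf 1\{Z^*\ge\beta\}\big].
\]
The law of $Z^*$ has full support on $[0,1]$ and does not depend on $\gamma$. By \eqref{eq:budget}, $x_{\gamma'}(z)\le x_\gamma(z)$ for $z\ge\beta$, strictly so when $z>\max\{\beta,\gamma t\alpha\}$. This gives the first claim. If $\gamma t\alpha\ge1$, then $x_\gamma$ vanishes on $[0,1]$. Finally, $x_0(z)=z$, so $\UCQ^{\mathrm E}(0)=\UCQ^{\mathrm I}$.
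\end{proof}

IJL assert strict decrease on all of $[0,1)$. Theorem~\ref{thm:quality} gives exactly this when $t\alpha\le1$, and shows that it fails otherwise.

\subsection{Engagement at equilibrium}

Take $\alpha=1$ and $\gamma=0$, and put $\rho=1+1/N$. Types $t_1<\dots<t_N$ are \emph{well-separated} if $1+t_{i+1}\ge\rho(1+t_i)$ for all $i<N$. IJL's instance is the well-separated type space $\T_{N,\epsilon}$ given by $1+t_i=(1+\epsilon)\rho^{i-1}$.

\begin{theorem}[IJL Theorem 7, for all equilibria]\label{thm:engagement}
Let $P=2$, $\alpha=1$, $\gamma=0$ and $\T=\T_{N,\epsilon}$, with $N\ge20$ and $0<\epsilon\le1/100$. Investment-based optimization has $\RE=2/3$ at $\mui$. Every mixed Nash equilibrium of engagement-based optimization has
\begin{equation}\label{eq:bound}
\RE\le\frac{e-1}{3}\Big(1+\frac1N\Big)^2+e\epsilon<\frac23 .
\end{equation}
\end{theorem}

Since $\alpha=1$, type $t$ accepts $w$ if and only if $y\le t(1+x)$, that is,
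\begin{equation}\label{eq:accept}
1+\ME(w)\le(1+t)(1+x).
\end{equation}
So the types that accept $w$ are $t_i,\dots,t_N$ for some $i$, which we call the \emph{threshold} of $w$. The threshold is $N+1$ if no type accepts. The key point is that a creator with high quality would rather give up her most demanding type.

\begin{lemma}\label{lem:large}
Let $\alpha=1$ and $\gamma=0$, and let the $N$ types be well-separated. If $x>1/N$, then $w=(x,y)$ is dominated by $w'=(x-\delta,y+\delta)$, where $\delta=(1+x)/(N+1)>1/N$.
\end{lemma}
\begin{proof}
The move keeps engagement fixed and replaces $1+x$ by $(1+x)/\rho>1$. By \eqref{eq:accept}, if $t_i$ accepts $w$ and $i<N$, then $t_{i+1}$ accepts $w'$. The creator thus loses at most one type, worth at most $1/N$, and saves $\delta>1/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engagement}]
At $\mui$, every user consumes $(Z^*,0)$, where $Z^*$ is the larger of two independent uniform variables on $[0,1]$. Hence $\RE=2/3$.

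By Lemma~\ref{lem:large}, it suffices to prove \eqref{eq:bound} for two fixed pieces of content, each of quality at most $1/N$. If such a piece has threshold $i\le N$, then \eqref{eq:accept} and the convexity of the exponential give
\[
\ME(w)\le(1+\epsilon)\rho^{i}-1\le(1+\epsilon)e^{i/N}-1\le(e-1)\frac iN+e\epsilon .
\]
Let the two thresholds be $i\le j$. Types below $t_i$ consume nothing. The next $j-i$ types consume the piece with threshold $i$. The last $N+1-j$ types consume a piece with threshold at most $j$. Therefore
\[
\RE\le\frac{e-1}{N^2}\big[\,i(j-i)+j(N+1-j)\,\big]+e\epsilon .
\]
The bracket equals $ab+bd+da$ for $(a,b,d)=(i,\ j-i,\ N+1-j)$. It is thus at most $(a+b+d)^2/3=(N+1)^2/3$. Finally, $1.72\cdot(1.05)^2/3+0.0272<0.66$.
\end{proof}

The bound applies in particular to IJL's $\mue$, whose quality is at most $1/N$ by definition (Definition~\ref{def:types}), so this proves their theorem. Lemma~\ref{lem:large} also gives $\UCQ\le1/N$ at every equilibrium, which extends their Proposition 6.

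On numerical evidence, IJL suggest that the comparison at $\mue$ holds for every $N\ge2$. This is not needed above, but we confirm it in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:allN}
Let $P=2$, $\alpha=1$, $\gamma=0$ and $\T=\T_{N,\epsilon}$. For every $N\ge2$ and all sufficiently small $\epsilon>0$, we have $\RE<2/3$ at $\mue$.
\end{proposition}

\subsection{Welfare of users}

\begin{theorem}[IJL Theorem 9, for all equilibria]\label{thm:welfare}
Let $\T=\{t\}$, $\gamma\in[0,1)$ and $P\ge2$. Random recommendations have $\UW=\max\{\alpha,0\}$ at $\mur$. Every mixed Nash equilibrium of engagement-based optimization has $\UW=0$ if $\alpha\le0$, and $\UW<\alpha$ if $\alpha>0$.
\end{theorem}
\begin{proof}
At $\mur$, only $(\beta,0)$ is ever consumed. Its utility is $\max\{\alpha,0\}$, and it is always consumed when $\alpha>0$.

Under engagement-based optimization, Lemma~\ref{lem:small} shows that consumed content almost surely has utility $0$, or has $x=0$ and utility $\alpha-y/t\ge0$. This settles the case $\alpha\le0$. If $\alpha>0$, utility is at most $\alpha$, with equality only at the origin. Suppose that $\UW=\alpha$. Then the origin almost surely wins, so almost surely no other accepted content is offered. Any creator could therefore win for sure with $(0,\delta)$ for small $\delta>0$, earning $1-\gamma\delta>1/2$. So every equilibrium payoff exceeds $1/2$. This is impossible, since the payoffs sum to at most $1$.
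\end{proof}

\section{The equilibria being compared}\label{sec:equilibria}

To keep the paper self-contained, we check that the strategies in Section~\ref{sec:performance} are equilibria. The proofs are in Appendix~\ref{app:proofs}.

\subsection{Baselines and homogeneous users}

For $\mur$, let $p(\nu)$ be the probability that $(\beta,0)$ wins when each rival independently offers rejected content with probability $\nu$, and $(\beta,0)$ otherwise. The function $p$ increases continuously from $p(0)=1/P$ to $p(1)=1$. The strategy $\mur$ opts out with probability $\nu$ and otherwise creates $(\beta,0)$. Here $\nu=0$ if $\beta\le1/P$, $\nu=1$ if $\beta\ge1$, and $p(\nu)=\beta$ in between.

\begin{proposition}\label{prop:budget}
In Example~\ref{ex:linear}, $\mui$ and $\mur$ are symmetric equilibria for $\MI$ and $\MR$. If $\T=\{t\}$, then $\mue$ is a symmetric equilibrium for $\ME$.
\end{proposition}

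The strategies $\mui$ and $\mur$ are those of IJL's Section 5. To match $\mue$ with their Definition 1, put $C(y)=f_t(y)+\gamma y=\max\{\gamma y,(\gamma+1/t)y-\alpha\}$. For $z\ge\beta$, the number $y_\gamma(z)$ is the largest solution of $C(y)=z$, and $x_\gamma(z)=f_t(y_\gamma(z))$. So gaming has distribution function $\Pr[Z\le C(y)]=\min\{1,C(y)\}^{1/(P-1)}$, as in that definition.

\subsection{Well-separated types}

Let $P=2$, $\alpha=1$ and $\gamma=0$, and let $r_i=(N-i+1)/N$ be the fraction of users who accept content with threshold $i$.

\begin{definition}\label{def:types}
\emph{Tier $i$} consists of the content $w_i(x)=(x,\,t_i(1+x))$ for $0\le x\le1/N$. The \emph{position} of $w_i(x)$ is $z=(i-1)/N+x$. The strategy $\mue$ draws a position from $[0,\bar z]$ with density $1/r_i$ on tier $i$, where $\bar z$ is chosen to make the total mass $1$.
\end{definition}

A full tier has uniform quality and mass $1/(N-i+1)$. These masses sum to at least $1$, so $\bar z\le1$ exists. This is IJL's Definition 3 for the linear example.

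\begin{proposition}\label{prop:types}
If the types are well-separated, then $\mue$ is a symmetric equilibrium for $\ME$.
\end{proposition}

\section{Discussion}

The results on correlation, engagement and welfare do not depend on which equilibrium creators play under engagement-based optimization. The loss of engagement does not even require equilibrium play: it holds whenever both creators avoid dominated content. Only the dependence of quality on the price of gaming used an explicit equilibrium under $\ME$. We have not revisited IJL's general existence and uniqueness theorems or their analysis of two arbitrary types, none of which is needed here. Lemma~\ref{lem:large} holds for any number of creators, so it may help in deciding how far the engagement comparison extends beyond $P=2$.

\begin{thebibliography}{9}
\bibitem{BKV} M.~R. Baye, D.~Kovenock, and C.~G. de Vries. The all-pay auction with complete information. \emph{Economic Theory}, 8:291--305, 1996.
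\bibitem{BT} O.~Ben-Porat and M.~Tennenholtz. A game-theoretic approach to recommendation systems with strategic content providers. In \emph{NeurIPS}, 2018.
\bibitem{CG} Y.-K. Che and I.~Gale. Optimal design of research contests. \emph{American Economic Review}, 93:646--671, 2003.
\bibitem{GHS} N.~Golrezaei, M.~Hajiaghayi, and S.~Shin. Optimal contest beyond convexity. arXiv:2604.04844, 2026.
\bibitem{Hron} J.~Hron, K.~Krauth, M.~I. Jordan, N.~Kilbertus, and S.~Dean. Modeling content creator incentives on algorithm-curated platforms. arXiv:2206.13102, 2022.
\bibitem{IJL} N.~Immorlica, M.~Jagadeesan, and B.~Lucier. Clickbait vs.\ quality: How engagement-based optimization shapes the content landscape in online platforms. arXiv:2401.09804, 2024.
\bibitem{JGS} M.~Jagadeesan, N.~Garg, and J.~Steinhardt. Supply-side equilibria in recommender systems. In \emph{NeurIPS}, 2023.
\bibitem{Siegel} R.~Siegel. All-pay contests. \emph{Econometrica}, 77:71--92, 2009.
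\end{thebibliography}

\appendix

\section{Proofs for the explicit equilibria}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:budget}}

\begin{proof}
For $\mui$ or $\mue$, let $w(z)$ be the content created with budget $z\ge\beta$. It costs $z$, every type accepts it, and its metric is strictly increasing in $z$. Any accepted content $(x,y)$ of cost $z$ has $z\ge\beta$ and metric at most that of $w(z)$. For $\MI$, this is because $x\le z$. For $\ME$, the constraints $\gamma y\le z$ and $y\le t(z-\gamma y+\alpha)$ say exactly that $y\le y_\gamma(z)$, and engagement equals $z+(1-\gamma)y$.

Content of cost $z$ can therefore win only if all rival budgets are at most $z$. This has probability $\min\{z,1\}$, so no content earns more than $0$. For $z\in[\beta,1]$, the content $w(z)$ wins whenever all rival budgets are below $z$, so it earns $0$. Opting out also earns $0$. Hence both strategies are equilibria.

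For $\mur$, all accepted content is ranked equally, and $(\beta,0)$ is the cheapest accepted content and is accepted by every type. So only $(\beta,0)$ and the origin need to be compared. They coincide if $\beta=0$. Otherwise they earn $p(\nu)-\beta$ and $0$, and the choice of $\nu$ makes each one optimal whenever it is played.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:types}}

\begin{proof}
The content $w_i(x)$ has threshold $i$ and satisfies $1+\ME=(1+t_i)(1+x)$. Since the types are well-separated, engagement is strictly increasing in position. Suppose that a creator plays $w_i(x)$, at position $z$, against $\mue$. A rival at a lower position takes none of her audience $r_i$. A rival at a higher position, in tier $k\ge i$, takes exactly $r_k$ of it. The rival's density on tier $k$ is $1/r_k$, so the expected loss is $\max\{\bar z-z,0\}$. As $r_i-x=1-z$, her payoff is
\[
r_i-x-\max\{\bar z-z,0\}=1-\max\{z,\bar z\}.
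\]
This equals $1-\bar z$ on the support of $\mue$, and is at most $1-\bar z$ on every tier.

Now take any content. Finitely many applications of Lemma~\ref{lem:large} bring its quality $x$ to at most $1/N$ without lowering its payoff. If no type accepts the result, it earns at most $0\le1-\bar z$. Otherwise let $i$ be its threshold. Raising its gaming to $t_i(1+x)$ is free, keeps its audience, and does not lower its engagement. So it earns no more than $w_i(x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:allN}}

\begin{proof}
IJL compare a limiting engagement distribution with the uniform distribution. We make the same comparison at finite $N$, using densities. Under $\mue$, write $1+\ME=(1+\epsilon)(1+V)$, so that $V=\rho^{i-1}(1+x)-1$ on tier $i$. The law of $V$ does not depend on $\epsilon$. Consecutive tiers abut, so its support is an interval starting at $0$, and its density on tier $i$ is $1/(r_i\rho^{i-1})$. With $s=(i-1)/N$,
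\[
r_i\rho^{i-1}\le(1-s)e^{s}\le1,
\]
and the last inequality is strict for $i\ge2$. Tier $2$ is used, because tier $1$ has mass $1/N<1$. Thus $\Pr[V\le v]\ge v$ on $[0,1]$, strictly on some interval, and two independent copies satisfy $\E\max\{V_1,V_2\}<2/3$. For small $\epsilon$,
\[
\RE\le(1+\epsilon)\big(1+\E\max\{V_1,V_2\}\big)-1<2/3. \qedhere
\]
\end{proof}

\end{document}
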